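\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\tL}{\widetilde L}
\def\e{\mathrm e}
\def\im{\mathrm i}
\def\di{\,\mathrm d}
\def\R{\mathbb R}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Sharp estimates for complex eigenvalues]{Sharp estimates for the eigenvalues of a harmonic oscillator with a large imaginary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma(\gamma)$ be the least real part of an eigenvalue of $-\partial_x^2+x^2+\im\gamma f(x)$. For $f(x)=1/(1+|x|^\kappa)$ the limit of $\gamma^{-2/(\kappa+2)}\Sigma(\gamma)$ is computed for every $\kappa>0$. The formula extends to functions with several critical points which are analytic only near infinity. Analyticity at infinity cannot be dropped: the optimal rate is found for Gevrey and for $C^2$ tails, and explicit Schwartz perturbations of $1/(1+|x|^\kappa)$ are shown to produce every exponent strictly between $2/(\kappa+4)$ and $2/(\kappa+2)$.
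\end{abstract}
\maketitle

\section{Introduction}

Villani \cite{V} asked how fast, for a given bounded function $f:\R\to\R$, the quantity
$$\Sigma(\gamma)=\min\Re\sigma(L_\gamma),\qquad L_\gamma=-\partial_x^2+V,\qquad V(x)=x^2+\im\gamma f(x),$$
diverges as $|\gamma|\to\infty$. (His operator is $L_\gamma-1$.) Here $L_\gamma$ acts in $L^2(\R)$ and has compact resolvent. Its form domain is the space $\cH_1$ with norm $\norm{u}_{\cH_1}^2=\norm{u'}^2+\norm{xu}^2$. By complex conjugation it suffices to consider $\gamma>0$.

For $f(x)=1/(1+|x|^\kappa)$, Schenker \cite{S} proved by complex dilation that $\Sigma(\gamma)\ge C_\kappa\gamma^{2/(\kappa+2)}$. Semor\'adov\'a and Siegl \cite{SS} showed that this exponent is correct by finding eigenvalues attached to the maximum of $f$. We determine the optimal constant for large $\gamma$, and then find what remains of the estimate when $f$ is not analytic. Put
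$$\mu_\kappa=\min\sigma(-\partial_x^2+|x|^\kappa),\qquad m_\kappa=\min_{t>0}\,(t^2+t^{-\kappa})=\Bigl(1+\frac2\kappa\Bigr)\Bigl(\frac\kappa2\Bigr)^{2/(\kappa+2)}.$$

\begin{thm}\label{thm:main}
Let $\kappa>0$ and $f(x)=1/(1+|x|^\kappa)$. Then
$$\lim_{\gamma\to\infty}\gamma^{-2/(\kappa+2)}\,\Sigma(\gamma)=\cos\Bigl(\frac{\pi}{\kappa+2}\Bigr)\min\{\mu_\kappa,m_\kappa\}.$$
There is $\kappa_*\in(2,\infty)$ such that $\mu_\kappa<m_\kappa$ for $\kappa<\kappa_*$ and $\mu_\kappa>m_\kappa$ for $\kappa>\kappa_*$.
\end{thm}

The number $\mu_\kappa$ comes from the maximum of $f$, and $m_\kappa$ from its tails. So for $\kappa>\kappa_*$ the eigenvalues found in \cite{SS} are not the leftmost ones. The same competition occurs for a large class of functions, described by two conditions.

\begin{itemize}
\item[(C)] $f$ is bounded and continuous. Outside a finite set of points $p_j$ it is $C^1$ with $f'\ne0$. As $y\to0$ we have $f'(p_j+y)=(1+o(1))P_j'(y)$, where $P_j(y)=a_j^\pm|y|^{\kappa_j}$ for $\pm y>0$, with $a_j^\pm\ne0$ and $\kappa_j>0$.
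\item[(A)] For some $k>0$ and $\theta_0>\pi/(2k+4)$, the functions $f(\pm x)$ extend holomorphically to a sector $\{|z|>\rho_0,\ |\arg z|<\theta_0\}$, in which
\begin{equation}\label{eq:tail}
f(\pm z)=f_\pm+b_\pm z^{-k}(1+o(1))\quad\text{as }|z|\to\infty,\qquad b_\pm\neq0 .
\end{equation}
\end{itemize}

For $\kappa_j\ge1$ let $\cE_j$ be the spectrum of $-\partial_y^2+\im P_j$ on the domain $\{v\in H^2: P_jv\in L^2\}$. This operator has compact resolvent \cite[\S2.1]{SS}, and taking real parts shows that $\cE_j\subset\{\Re\zeta>0\}$. With $\inf\emptyset=\min\emptyset=\infty$, put
$$c_j=\inf\Re\cE_j,\qquad c_\infty=m_k\cos\Bigl(\frac\pi{k+2}\Bigr)\min_\pm|b_\pm|^{2/(k+2)} .$$
If $P_j=a|y|^\kappa$ with $\kappa>1$, then $c_j=|a|^{2/(\kappa+2)}\mu_\kappa\cos\frac{\pi}{\kappa+2}$; see \cite[\S1.3]{ABM}.

\begin{thm}\label{thm:analytic}
Assume {\rm(C)} and {\rm(A)}, and suppose that $\nu=\max\{k,\kappa_1,\kappa_2,\dots\}\ge1$. Then $\gamma^{-2/(\nu+2)}\Sigma(\gamma)$ converges in $(0,\infty]$. The limit is the least of the numbers $c_j$ with $\kappa_j=\nu$ and, if $k=\nu$, the number $c_\infty$.
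\end{thm}

\begin{rems}
1) The condition $\nu\ge1$ is automatic if $f$ is $C^1$ and has a critical point. 2) For $f=(1+x^2)^{-k/2}$, Gallagher, Gallay and Nier \cite[Proposition 1.9]{GGN} proved $\Sigma\ge c\gamma^{\min\{1/2,\,2/(k+2)\}}$, and gave heuristic and numerical evidence that the exponent is optimal. The theorem confirms their prediction: $\Sigma\sim\frac12\sqrt{k\gamma}$ for $k\le2$, and $\Sigma\sim c_\infty\gamma^{2/(k+2)}$ for $k>2$.
\end{rems}

One would like to assume \eqref{eq:tail} on the real axis only. This turns out to be impossible, because the exponent itself depends on the regularity of the tails. For $1<s<\infty$ consider the Gevrey condition
\begin{itemize}
\item[(G$_s$)] For large $|x|$, $f$ is smooth, $|f'(x)|\ge c|x|^{-k-1}$ with $c,k>0$, and
\begin{equation}\label{eq:gevrey}
|x^{n-1}f^{(n)}(x)|\le C_0^n\,(n!)^s\,|f'(x)|,\qquad n\ge2 .
\end{equation}
\end{itemize}
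In (G$_\infty$) we ask only that $f$ be $C^2$ for large $|x|$, and we read \eqref{eq:gevrey} as $|xf''|\le C_0|f'|$. Define
$$w_s(t)=t^{1/s},\quad \Lambda_s=\gamma^{2/(k+4-2/s)},\qquad w_\infty(t)=\log(1+t),\quad\Lambda_\infty=(\gamma\log\gamma)^{2/(k+4)}.$$

\begin{thm}\label{thm:gevrey}
Assume {\rm(C)} and {\rm(G$_s$)} with $1<s\le\infty$, and let $\bar\kappa=\max\{1,\kappa_1,\kappa_2,\dots\}$. There is $c>0$ such that, for large $\gamma$,
$$\Sigma(\gamma)\ge c\min\{\gamma^{2/(\bar\kappa+2)},\Lambda_s\}.$$
If $\gamma^{2/(\bar\kappa+2)}=o(\Lambda_s)$, then $\gamma^{-2/(\bar\kappa+2)}\Sigma(\gamma)\to\min\{c_j:\kappa_j=\bar\kappa\}$.
\end{thm}

Fix an even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$, supported in $[-2,2]$, and belonging to every Gevrey class of order greater than $1$.

\begin{thm}\label{thm:example}
Let $k>0$, $1<s\le\infty$ and $0<\kappa<k+2-2/s$. If $M$ and then $R$ are chosen large enough, the function
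$$f(x)=(1+|x|^\kappa)^{-k/\kappa}+\bigl(1-\chi(x/R)\bigr)\,\e^{-Mw_s(x^2)}\cos(x^2)$$
is strictly decreasing in $|x|$ and satisfies {\rm(C)} and {\rm(G$_s$)}. There are $c,C>0$ such that $c\Lambda_s\le\Sigma(\gamma)\le C\Lambda_s$ for all large $\gamma$.
\end{thm}

\begin{rems}
1) Take $k=\kappa$ and $s<\infty$. Then a Schwartz perturbation of $1/(1+|x|^\kappa)$, supported far from the origin and creating no critical point, changes the exponent to any prescribed number in $(\frac2{\kappa+4},\frac2{\kappa+2})$.

2) By Theorems \ref{thm:analytic} and \ref{thm:example}, the lower bound of Theorem \ref{thm:gevrey} is optimal for all $k$, all $s$ and all $\bar\kappa>1$. For $C^2$ tails the critical points determine the asymptotics whenever $\bar\kappa\ge k+2$, and this threshold cannot be lowered.

3) For Morse functions with tails $|x|^{-k}$ in the sense of \cite[Hypothesis 1.6]{GGN}, it is shown in \cite{GGN} that $\Sigma\ge\Psi\asymp\gamma^{2/(k+4)}$, where $1/\Psi$ is the supremum of the resolvent norm on the imaginary axis. It is suggested there that this bound may be optimal for generic $f$ in a wide class. Under that hypothesis, Theorem \ref{thm:gevrey} gives $\Sigma/\Psi\ge c(\log\gamma)^{2/(k+4)}$ for every $f$. Theorem \ref{thm:example}, with $\kappa=2$ and $s=\infty$, shows that this order is attained.
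\end{rems}

The role of the critical points is already well understood. On bounded domains the leftmost eigenvalues were found by Henry \cite{H} for Morse functions, and by Arnaiz, Bony and Michel \cite{ABM} for homogeneous critical points; see also \cite{SS}. Lemmas \ref{lem:peak} and \ref{lem:exist} below are versions of these results suited to a dilated operator on the line. Logarithmic and Gevrey enlargements of spectrum-free regions are known for semiclassical operators \cite{DSZ,Sj,R,X}. Lemma \ref{lem:local} uses the same idea of conjugation by a bounded exponential weight. What is added here is the sharp analysis of the tails, in both directions.

Half of that analysis needs no regularity at all: no function with tails \eqref{eq:tail} can beat the constant $c_\infty$. As is common in the theory of resonances, we detect the eigenvalues through a trace.

\begin{thm}\label{thm:trace}
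Let $f$ be bounded and measurable, and let \eqref{eq:tail} hold for real $z\to+\infty$. Then $\limsup_{\gamma\to\infty}\gamma^{-2/(k+2)}\Sigma(\gamma)\le c_\infty$.
\end{thm}

\begin{proof}
Let $\Lambda=\gamma^{2/(k+2)}$, and list the eigenvalues $\lambda_j$ of $L_\gamma$ with algebraic multiplicity. Schur triangularization gives orthonormal vectors $e_j$ with $\lambda_j=\ip{e_j,L_\gamma e_j}$, so that $\Re\lambda_j=\ip{e_j,L_0e_j}$. By Jensen's inequality, $\sum_j\e^{-\Re\lambda_j/\Lambda}\le\tr\e^{-L_0/\Lambda}\le\Lambda/2$. Lidskii's theorem then gives
\begin{equation}\label{eq:lidskii}
|\tr\e^{-tL_\gamma/\Lambda}|\le\tfrac12\Lambda\,\e^{-(t-1)\Sigma(\gamma)/\Lambda},\qquad t>1 .
\end{equation}

Let $B$ be a Brownian bridge on $[0,1]$ with its time average subtracted, and put $y_r=y+\sqrt{2t}\,\Lambda^{-1}B_r$. The Feynman--Kac formula reads
$$\frac{\sqrt{4\pi t}}{\Lambda}\tr\e^{-tL_\gamma/\Lambda}=\mathbb E\int_\R\exp\Bigl(-t\int_0^1\bigl[y_r^2+\im\Lambda^{k/2}f(\sqrt\Lambda\,y_r)\bigr]\di r\Bigr)\di y .$$
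The integrand is dominated by $\e^{-ty^2}$. So as $\gamma\to\infty$, locally uniformly in $t$, the right side equals
\begin{equation}\label{eq:sum}
\sum_\pm\e^{-\im t\Lambda^{k/2}f_\pm}I_\pm(t)+o(1),\qquad I_\pm(t)=\int_0^\infty\e^{-t(y^2+\im b_\pm y^{-k})}\di y .
\end{equation}
Put
\begin{equation}\label{eq:omega}
\theta_\pm=\frac{\pi\sgn b_\pm}{2k+4},\qquad\omega_\pm=\e^{\im\theta_\pm}.
\end{equation}
We may rotate the path in $I_\pm$ to $y=\omega_\pm r$, since $\Re(\im b_\pm y^{-k})\ge0$ in the sector swept out. The exponent becomes $-t\omega_\pm^2(r^2+|b_\pm|r^{-k})$. Laplace's method gives, as $t\to\infty$,
$$I_\pm(t)\sim\sqrt{\frac{\pi}{(k+2)t}}\;\e^{-tE_\pm},\qquad E_\pm=\omega_\pm^2m_k|b_\pm|^{2/(k+2)},\qquad\min_\pm\Re E_\pm=c_\infty .$$

We choose $t$ so that the two terms of \eqref{eq:sum} do not cancel. If $f_+=f_-$, take a large $t$ with $t\Im(E_+-E_-)\in2\pi\mathbb Z$. If $f_+\ne f_-$, take any large $t$ and align the two phases by changing $t$ by $O(\Lambda^{-k/2})$. In both cases \eqref{eq:sum} has modulus at least $ct^{-1/2}\e^{-tc_\infty}$ for large $\gamma$. By \eqref{eq:lidskii}, $\limsup\Sigma/\Lambda\le(tc_\infty+O(\log t))/(t-1)$. Now let $t\to\infty$.
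\end{proof}

The lower bounds have a simple heuristic explanation. Dilation by an angle $\theta$ gives the potential a real part close to $x^2\cos2\theta+\gamma b|x|^{-k}\sin k\theta$. At the angle \eqref{eq:omega} its minimum matches Theorem \ref{thm:trace} exactly. On states of energy at most $\Lambda$, a Gevrey function behaves as if it were analytic in a sector of opening $\theta\approx w_s(\Lambda)/\Lambda$. The minimum is then of order $(\gamma\theta)^{2/(k+2)}$. Equating this with $\Lambda$ gives $\Lambda^{2+k/2}\approx\gamma w_s(\Lambda)$, that is, $\Lambda\approx\Lambda_s$. The proofs proceed in three steps:
\begin{enumerate}
\item We dilate near infinity only, and rescale an eigenfunction about the point where its modulus is largest (Section \ref{sec:analytic}).
\item For non-analytic tails we replace the dilation by a bounded weight in the Fourier variable (Section \ref{sec:weight}).
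\item We show that the oscillation $\cos(x^2)$ changes a Wronskian by more than is possible in the absence of eigenvalues (Section \ref{sec:example}).
\end{enumerate}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:analytic}}\label{sec:analytic}

We shall twice use the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{O}. Let $Q$ be holomorphic and zero-free in a simply connected domain, and let $\xi=\int Q^{1/2}$. Given a base point, possibly at infinity, the equation $u''=Qu$ has a solution $Q^{-1/4}\e^{\xi}(1+\varepsilon)$ with
$$|\varepsilon(z)|\le\exp\Bigl(\int|Q^{-1/4}(Q^{-1/4})''|\,|\mathrm dz|\Bigr)-1 .$$
The integral is over a path from the base point to $z$ along which $\Re\xi$ is nondecreasing.

The first step is an exterior complex dilation, as introduced by Simon \cite{Si}.

\begin{lem}\label{lem:contour}
Assume {\rm(C)} and {\rm(A)}. There is a smooth curve $z(x)$, independent of $\gamma$, which equals $x$ near each $p_j$ and $\omega_\pm x$ for large $\pm x$, and has the following properties. We have $\Re (z')^{-2}>0$, and $(f\circ z)'\ne0$ away from the $p_j$. The operator
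$$\tL_\gamma=-\frac1{z'}\partial_x\frac1{z'}\partial_x+V(z(x))$$
has compact resolvent, and $\sigma(\tL_\gamma)=\sigma(L_\gamma)$. Finally, $\Re V(z(x))\ge0$ for all $x$, and
\begin{equation}\label{eq:far}
\Re V(z(x))\ge(c_\infty-o(1))\,\gamma^{2/(k+2)}\quad\text{as }|x|\to\infty,\text{ uniformly in }\gamma .
\end{equation}
\end{lem}

\begin{proof}
Let $z(x)=x\e^{\im\vartheta(x)}$. Here $\vartheta=0$ on a large interval $[-\rho,\rho]$, and $\vartheta$ moves monotonically to the constant value $\theta_\pm$ as $\pm x$ increases. Since $z'=\e^{\im\vartheta}(1+\im x\vartheta')$ and $|\theta_\pm|<\pi/4$, we obtain $|\arg z'|<\pi/4$ by keeping $|x\vartheta'|$ small.

Cauchy's estimates allow us to differentiate \eqref{eq:tail} in a smaller sector, so $f'\ne0$ there for large $|z|$. Since $f$ is real on the axis, integration along an arc gives
$$-\Im f(\pm r\e^{\im\varphi})=b_\pm r^{-k}\bigl(\sin k\varphi+o(1)\varphi\bigr),\qquad r\to\infty,\quad |\varphi|\le|\theta_\pm| .$$
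Hence $\Re V(z(x))=x^2\cos2\vartheta-\gamma\Im f(z(x))\ge0$ if $\rho$ is large. For large $\pm x$ it equals $\cos(\frac\pi{k+2})\,(x^2+\gamma|b_\pm||x|^{-k}(1+o(1)))$, because $\sin k|\theta_\pm|=\cos2\theta_\pm$. This proves \eqref{eq:far}.

The form of $\tL_\gamma$ is closed and sectorial on $\cH_1$, so the resolvent is compact. Fix $\gamma$ and $\lambda$. Analytic continuation identifies the solutions of $u''=(V-\lambda)u$ on $\R$ with those on the curve. In each sector $V-\lambda=z^2+O(1)$. The Liouville--Green theorem therefore gives a solution $u_0=\exp(-z^2/2+O(\log|z|))$ in a subsector containing both the real and the rotated ray. A solution which is square integrable on either ray is polynomially bounded there, together with its derivative. Its Wronskian with $u_0$ thus vanishes, and it is a multiple of $u_0$. So the two operators have the same eigenvalues.
\end{proof}

\subsection{Rescaling about a maximum}

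\begin{lem}\label{lem:compact}
Let $v_n\in H^2_{\rm loc}(\R)$ satisfy $|v_n|\le1=|v_n(0)|$ and
$$-a_nv_n''+d_nv_n'+q_nv_n=r_n .$$
Suppose that, locally uniformly, $a_n',d_n,r_n\to0$ and $a_n\to a$, a constant with $\Re a>0$. Suppose that the $q_n$ are continuous, and that for some $q_*\in\R$ we have $\liminf_n\inf_I\Re q_n\ge q_*$ for every bounded interval $I$.
\begin{enumerate}
\item Then $q_*\le0$, and $\min_{[-1,1]}|\Im q_n|$ is bounded.
\item Suppose also that $q_n=\alpha_n+\beta_n(P+o(1))$ locally uniformly. Here $\alpha_n,\beta_n$ are complex constants with $\inf|\beta_n|>0$, and $P$ is continuous and not constant on any interval. Then $\alpha_n$ and $\beta_n$ are bounded. For each limit point $(\alpha,\beta)$, the equation $-av''+(\alpha+\beta P)v=0$ has a nonzero bounded solution on $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $\phi\in C_c^\infty$, integration by parts gives
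\begin{equation}\label{eq:energy}
\int\phi^2\bigl(a_n|v_n'|^2+q_n|v_n|^2\bigr)=-\int\bigl(2a_n\phi'+(a_n'+d_n)\phi\bigr)\phi v_n'\bar v_n+\int\phi^2r_n\bar v_n .
\end{equation}
The right side has modulus at most $(2|a|\norm{\phi'}+o(1))\norm{\phi v_n'}+o(1)$. The real part shows that $v_n$ is bounded in $H^1_{\rm loc}$. So every subsequence has a further subsequence converging locally uniformly to some $v$ with $|v|\le1=|v(0)|$. The real part also gives $q_*\norm{\phi v}^2\le|a|^2\norm{\phi'}^2/\Re a$. Taking $\phi=\chi(y/R)$ and $R\to\infty$, we get $q_*\le0$.

By \eqref{eq:energy} again, $\int\phi^2q_n|v_n|^2=O(1)$. The imaginary part of this completes (1). In (2), suppose that $|\alpha_n|+|\beta_n|\to\infty$ along a subsequence. Dividing by this quantity, we find $(\alpha+\beta P)|v|^2=0$ for some $(\alpha,\beta)\ne(0,0)$, which is impossible near $0$. So the constants are bounded, and we may pass to the limit in the equation.
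\end{proof}

For a solution of $u''=qu$ with $\Re q\ge-N^2$, the same identity gives
\begin{equation}\label{eq:cacc}
\norm{\phi u'}\le N\norm{\phi u}+2\norm{\phi'u}.
\end{equation}

\begin{lem}\label{lem:decay}
There is an absolute constant $K$ with the following property. Let $j\ge1$ be an integer, and let $u''=qu$ on $[t-j/N,t+j/N]$ with $q$ continuous. If $|u|\le1$, $\Re q\ge-N^2$ and $|\Im q|\ge KN^2$ on this interval, then $|u(t)|\le2^{-j}$.
\end{lem}

\begin{proof}
By scaling and induction we may take $N=j=1$ and $t=0$. Let $\phi(y)=\chi(2y)$. Then $\norm{\phi u'}\le C$ by \eqref{eq:cacc}, and the imaginary part of \eqref{eq:energy} gives $K\norm{\phi u}^2\le C$. Hence $|u(0)|^2\le\norm{\phi u}\norm{(\phi u)'}\le CK^{-1/2}$.
\end{proof}

In the next two lemmas we assume (C). The curve $z(x)$ is either that of Lemma \ref{lem:contour} or the real line, in which case $\tL_\gamma=L_\gamma$. Fix $\nu\ge\bar\kappa$ and put $\Lambda=\gamma^{2/(\nu+2)}$. A \emph{quasimode} is a sequence $(\gamma_n,\lambda_n,u_n,x_n)$ with $\gamma=\gamma_n\to\infty$, $u_n$ in the domain of $\tL_\gamma$, and
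$$\Re\lambda_n=O(\Lambda),\qquad\norm{u_n}_\infty=|u_n(x_n)|=1,\qquad\|(\tL_\gamma-\lambda_n)u_n\|_\infty=o(\Lambda).$$
Let $\varepsilon=\Lambda^{-1/2}$. After passing to a subsequence, Lemma \ref{lem:compact} applies to $v_n(y)=u_n(x_n+\varepsilon y)$, with $a=\lim z'(x_n)^{-2}$ and
\begin{equation}\label{eq:qn}
q_n(y)=\varepsilon^2\bigl(V(z(x_n+\varepsilon y))-\lambda_n\bigr),\qquad\Re q_n\ge-C .
\end{equation}

\begin{lem}\label{lem:peak}
If a quasimode has bounded $x_n$, then there is $j$ with $\kappa_j=\nu$ such that a subsequence of $(\lambda_n-\im\gamma f(p_j))/\Lambda$ converges to a point of $\cE_j$.
\end{lem}

\begin{proof}
Let $F=f\circ z$. Suppose first that $|x_n-p_j|/\varepsilon\to\infty$ for every $j$. By (C), $|F'(x_n)|\ge c\varepsilon^{\nu-1}$, and $F'(x_n+\varepsilon y)/F'(x_n)\to1$ locally uniformly. Thus $q_n=\alpha_n+\beta_n(y+o(1))$, where $\beta_n=\im\varepsilon^{1-\nu}F'(x_n)$ is bounded away from $0$. Lemma \ref{lem:compact} gives a bounded solution $v\ne0$ of $-av''+(\alpha+\beta y)v=0$. Here $\beta\neq0$ is purely imaginary, because $\Re(\alpha+\beta y)\ge-C$ on $\R$. The Fourier transform of $v$ solves a first order equation, and is a multiple of $\exp((a\xi^3/3+\alpha\xi)/\Im\beta)$. As $\Re a>0$, this is not tempered, a contradiction.

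So $(x_n-p_j)/\varepsilon\to y_0$ along a subsequence, for some $j$. Then $a=1$ and
$$q_n=-\frac{\lambda_n-\im\gamma f(p_j)}{\Lambda}+\im\varepsilon^{\kappa_j-\nu}\bigl(P_j(y+y_0)+o(1)\bigr).$$
By Lemma \ref{lem:compact}, $\kappa_j=\nu$, and the fraction has a limit point $\zeta$ for which $-v''+\im P_jv=\zeta v$ has a nonzero bounded solution. This solution decays exponentially by Lemma \ref{lem:decay}, so $\zeta\in\cE_j$.
\end{proof}

\begin{lem}\label{lem:exist}
Let $\kappa_j=\nu$ and $\zeta_0\in\cE_j$. Suppose that, for some $r_0>0$, every quasimode with $|\lambda_n-\im\gamma f(p_j)-\Lambda\zeta_0|\le r_0\Lambda$ has bounded $x_n$. Then $\limsup\Sigma(\gamma)/\Lambda\le\Re\zeta_0$.
\end{lem}

\begin{proof}
Let $\mathcal L_\gamma$ be $(\tL_\gamma-\im\gamma f(p_j))/\Lambda$ written in the variable $y=(x-p_j)/\varepsilon$. Its coefficients converge locally uniformly to those of $-\partial_y^2+\im P_j$. For small $r>0$ the circle $|\zeta-\zeta_0|=r$ meets none of the sets $\cE_i$. Since $\gamma/\Lambda\to\infty$, Lemma \ref{lem:peak} excludes quasimodes with $(\lambda_n-\im\gamma f(p_j))/\Lambda$ on this circle. So there is $C$ such that, for large $\gamma$ and all $u$ in the domain,
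\begin{equation}\label{eq:apriori}
\norm u_\infty\le C\norm{(\mathcal L_\gamma-\zeta)u}_\infty,\qquad|\zeta-\zeta_0|=r .
\end{equation}

Suppose that $\mathcal L_\gamma$ has no eigenvalue in the closed disc, for a sequence $\gamma\to\infty$. The resolvent is then holomorphic there as a map $L^2\to\cH_1\subset L^\infty$. By the maximum principle, \eqref{eq:apriori} holds at $\zeta=\zeta_0$ for all $u\in C_c^2$. Take $u=\chi(y/R)v$, where $v$ is an eigenfunction of $-\partial_y^2+\im P_j$ for $\zeta_0$. Letting $\gamma\to\infty$ and then $R\to\infty$ gives $v=0$, a contradiction. Hence $\Sigma(\gamma)\le(\Re\zeta_0+r)\Lambda$ for large $\gamma$.
\end{proof}

\subsection{The limit of $\Sigma/\Lambda$}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $c_{\rm in}=\min\{c_j:\kappa_j=\nu\}$. Let $c_{\rm out}=c_\infty$ if $k=\nu$, and $c_{\rm out}=\infty$ otherwise. Consider a quasimode with $\Re\lambda_n/\Lambda\to\ell$. If $x_n$ is bounded, Lemma \ref{lem:peak} gives $\ell>0$ and $\ell\ge c_{\rm in}$. If it is unbounded, \eqref{eq:far} and Lemma \ref{lem:compact}(1) give $\ell\ge c_{\rm out}$. Applying this to eigenfunctions of $\tL_\gamma$, we see that $\liminf\Sigma/\Lambda$ is positive and at least $\min\{c_{\rm in},c_{\rm out}\}$.

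Theorem \ref{thm:trace} gives $\limsup\Sigma/\Lambda\le c_{\rm out}$. If $c_{\rm in}<c_{\rm out}$, the alternative above verifies the hypothesis of Lemma \ref{lem:exist} whenever $\Re\zeta_0<c_{\rm out}$. Hence $\limsup\Sigma/\Lambda\le c_{\rm in}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Minimizing the energy of $-\partial_x^2+|x|^\kappa$ over the dilations of each trial function gives
$$\mu_\kappa=m_\kappa U_\kappa^{2\kappa/(\kappa+2)},\qquad U_\kappa=\min_{\norm\psi=1}\norm{\psi'}\Bigl(\int|x|^\kappa|\psi|^2\Bigr)^{1/\kappa}.$$
By H\"older's inequality $U_\kappa$ is strictly increasing. We have $\mu_2=1<2=m_2$. As $\kappa\to\infty$, $m_\kappa\to1$, while $\mu_\kappa$ tends to the lowest Dirichlet eigenvalue $\pi^2/4$ of $(-1,1)$. This proves the existence of $\kappa_*$.

For $\kappa>1$ the limit is given by Theorem \ref{thm:analytic}. For $\kappa\le1$ we rotate the whole line by $\omega=\e^{\im\theta}$, with $\theta=\pi/(2\kappa+4)$. Since $\theta<\min\{\frac\pi4,\frac\pi{2\kappa}\}$, the operator
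$$\tL_\gamma=-\omega^{-2}\partial_x^2+\widetilde V,\qquad\widetilde V=\omega^2x^2+\frac{\im\gamma}{1+\omega^\kappa|x|^\kappa},$$
has compact resolvent and the same spectrum as $L_\gamma$ \cite[Lemma 2.1]{S}. Moreover
$$\Re\widetilde V=\cos(2\theta)\Bigl(x^2+\frac{\gamma|x|^\kappa}{|1+\omega^\kappa|x|^\kappa|^2}\Bigr).$$
Define quasimodes as before, with $\Lambda=\gamma^{2/(\kappa+2)}$. If $|x_n|/\varepsilon\to\infty$, then $\liminf\Re\widetilde V(x_n+\varepsilon y)/\Lambda\ge m_\kappa\cos2\theta$ locally uniformly in $y$. By Lemma \ref{lem:compact}(1), $\liminf\Re\lambda_n/\Lambda\ge m_\kappa\cos2\theta$.

On the other hand, $(\widetilde V(\varepsilon y)-\im\gamma)/\Lambda\to\omega^{-2}|y|^\kappa$ locally uniformly, and bounded solutions of $-v''+|y|^\kappa v=\zeta v$ are eigenfunctions. So if $x_n/\varepsilon$ is bounded, Lemma \ref{lem:compact}(2) shows that $(\lambda_n-\im\gamma)/\Lambda$ has a limit point in $\omega^{-2}\sigma(-\partial_y^2+|y|^\kappa)$. Since $\mu_\kappa<m_\kappa$, these two facts give $\liminf\Sigma/\Lambda\ge\mu_\kappa\cos2\theta$. They also give \eqref{eq:apriori} on small circles about $\zeta_0=\omega^{-2}\mu_\kappa$. The second paragraph of the proof of Lemma \ref{lem:exist}, with limit operator $\omega^{-2}(-\partial_y^2+|y|^\kappa)$, then yields the matching upper bound.
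\end{proof}

\section{Proof of Theorems \ref{thm:gevrey} and \ref{thm:example}}

We write $w=w_s$. This function is increasing and concave, with $w(0)=0$ and $w(t)\le t$ for $t\ge1$.

\subsection{A substitute for the dilation}\label{sec:weight}

\begin{lem}\label{lem:local}
Given $1<s\le\infty$, $C_0$ and $0<\delta_0\le\frac12$, there are constants $C_1$ and $N_0\ge1$ with the following property. Let $f$ be bounded and continuous. Let $u$ be an eigenfunction of $L_\gamma$ with eigenvalue $\lambda$, where $\Re\lambda\le\Lambda$, and let $|u|$ attain its maximum at $x_0$. Then $x_0^2\le\Lambda$. If $|x_0|\sqrt\Lambda\ge N_0$ and \eqref{eq:gevrey} holds for $|x-x_0|\le\delta_0|x_0|$, then
\begin{equation}\label{eq:local}
\gamma|f'(x_0)|\,w(|x_0|\sqrt\Lambda)\le C_1\Lambda^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $(|u|^2)''=2|u'|^2+2(x^2-\Re\lambda)|u|^2$. For the second we may assume $f'(x_0)\ne0$. Put
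$$N=|x_0|\sqrt\Lambda,\qquad B=\gamma x_0^3f'(x_0),\qquad\varphi(t)=\frac{f(x_0(1+t))-f(x_0)}{x_0f'(x_0)} .$$
The function $U(t)=u(x_0(1+t))/u(x_0)$ satisfies $|U|\le1=U(0)$ and
$$U''=qU,\qquad q=x_0^4(1+t)^2+\im B\varphi(t)-\zeta,\qquad\Re\zeta\le N^2,\quad x_0^4\le N^2 .$$
By conjugation we may take $B>0$. Put $\tau=N^2/B$. We must reach a contradiction from
\begin{equation}\label{eq:tau}
\tau N\le\eta\,w(N),
\end{equation}
when $\eta$ is small and $N$ is large. Note that \eqref{eq:tau} implies $\tau\le\eta$.

\emph{Step 1: a comparison operator.} For $|t|\le\delta_0$, \eqref{eq:gevrey} and Gronwall's inequality give $|\varphi''|\le C$, and $|\varphi^{(n)}|\le C^n(n!)^s$ if $s<\infty$. Also $\varphi(0)=0$ and $\varphi'(0)=1$. For $\delta\le\delta_0/2$ let
$$\rho_1=\chi(t/\delta)(1+t)^2,\qquad\rho_2=\chi(t/\delta)(\varphi(t)-t),$$
$$\mathcal A=-\partial_t^2+x_0^4\rho_1+\im B(t+\rho_2)-\zeta .$$
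Then $\mathcal A=-\partial_t^2+q$ on $[-\delta,\delta]$. Define
$$[\rho]_\eta=\frac1{2\pi}\int|p|\,|\hat\rho(p)|\,\e^{16\eta w(|p|)}\di p .$$
We have $[\rho_2]_0\le C\norm{\rho_2}_{H^2}\le C\delta^{1/2}$. Fix $\delta$ so that $[\rho_2]_0\le\frac18$ and $\varphi'\ge\frac12$ on $[-\delta,\delta]$. As $\eta\to0$, $[\rho_i]_\eta-[\rho_i]_0\to0$ uniformly in $f$ and $x_0$. For $s<\infty$ this follows from $|\hat\rho_i(p)|\le C\e^{-c|p|^{1/s}}$. For $s=\infty$ it follows from $\norm{\rho_i}_{H^2}\le C$ and the Cauchy--Schwarz inequality. So for small $\eta$ we have $[\rho_2]_\eta\le\frac14$ and $\tau[\rho_1]_\eta\le\frac14$.

\emph{Step 2: a weighted estimate.} Let $T$ be the Fourier multiplier $\e^{\Theta(\xi)}$, where
$$\Theta(\xi)=4\tau\max\{-2N,\min\{\xi,2N\}\}.$$
In the Fourier variable, $T(-\partial_t^2+\im Bt)T^{-1}=\xi^2+B\Theta'(\xi)-B\partial_\xi$. Its real part is at least $4N^2$. By \eqref{eq:tau} and concavity,
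$$|\Theta(\xi+p)-\Theta(\xi)|\le16\tau\min\{|p|,N\}\le16\eta\,w(|p|).$$
Hence $|\e^{\Theta(\xi+p)-\Theta(\xi)}-1|\le4\tau|p|\e^{16\eta w(|p|)}$, and Young's inequality gives $\norm{T\rho_iT^{-1}-\rho_i}\le4\tau[\rho_i]_\eta$. Since $\rho_1\ge0$ and $\rho_2$ is real,
$$\Re T\mathcal AT^{-1}\ge4N^2-4\tau N^2[\rho_1]_\eta-4\tau B[\rho_2]_\eta-N^2\ge N^2 .$$
As $|\Theta|\le8\eta N$, it follows that
\begin{equation}\label{eq:weighted}
N^2\norm v\le\e^{16\eta N}\norm{\mathcal Av},\qquad v\in C_c^2(\R).
\end{equation}

\emph{Step 3: localization.} By Lemma \ref{lem:decay} there is $t_0$ with $|t_0|\le1/N$ and $|\Im q(t_0)|<KN^2$. Since $\Im q'\ge N^2/(2\eta)$ on $[-\delta,\delta]$, we get $|\Im q|\ge KN^2$ for $\delta/8\le|t|\le\delta$, if $\eta$ is small and $N$ is large. The same lemma now gives $|U|\le2^{1-\delta N/24}$ for $\delta/6\le|t|\le3\delta/4$. Let $v=\chi(4t/\delta)U$. By \eqref{eq:cacc},
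$$\norm{\mathcal Av}\le CN2^{-\delta N/24},\qquad1=|v(0)|^2\le\norm v\norm{v'}\le CN\norm v .$$
This contradicts \eqref{eq:weighted} if $16\eta<(\delta\log2)/24$ and $N$ is large.
\end{proof}

Suppose that \eqref{eq:local} holds and $|f'(x_0)|\ge c|x_0|^{-k-1}$. By concavity, $w(|x_0|\sqrt\Lambda)\ge|x_0|\Lambda^{-1/2}w(\Lambda)$. Therefore
\begin{equation}\label{eq:rate}
\gamma w(\Lambda)\le C|x_0|^k\Lambda^2\le C\Lambda^{2+k/2},\qquad\text{and so}\qquad\Lambda\ge c\Lambda_s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gevrey}]
Consider eigenvalues with $\Re\lambda_n=o(\Lambda_s)$. By Lemma \ref{lem:local} with $\Lambda=\Re\lambda_n$, and \eqref{eq:rate}, the maximum points of the eigenfunctions stay bounded. Apply Lemma \ref{lem:peak} with $z(x)=x$ and $\nu=\bar\kappa$. Every finite limit point of $\gamma^{-2/(\bar\kappa+2)}\Re\lambda_n$ is then positive and at least $\min\{c_j:\kappa_j=\bar\kappa\}$. This proves the first statement and the lower bound in the second.

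For the upper bound, let $\Lambda=\gamma^{2/(\bar\kappa+2)}=o(\Lambda_s)$, which forces $\bar\kappa>k$. By Lemma \ref{lem:exist} it suffices to exclude quasimodes with $\lambda_n=\im\gamma f(p_j)+O(\Lambda)$ and $|x_n|\to\infty$. For such a quasimode, Lemma \ref{lem:compact}(1) gives $x_n^2=O(\Lambda)$. For large $|x|$ we have $|f(x)-f(p_j)|\ge c|x|^{-k}$: either the limit of $f$ at that end differs from $f(p_j)$, or we integrate the lower bound on $|f'|$. So in \eqref{eq:qn}, $|\Im q_n|\ge c\gamma\Lambda^{-1-k/2}-C\to\infty$ on $[-1,1]$. This contradicts Lemma \ref{lem:compact}(1).
\end{proof}

\subsection{Eigenvalues created by an oscillating tail}\label{sec:example}

We turn to Theorem \ref{thm:example}. Write $f=f_0+g$ with $f_0=(1+|x|^\kappa)^{-k/\kappa}$. For $M$ and $R$ large, $|g'|\le\frac12|f_0'|$. So $f$ is strictly decreasing in $|x|$ and satisfies (C).

By Cauchy's estimates, $f_0$ satisfies \eqref{eq:gevrey} for all $x\ne0$, even with $s=1$. If $s<\infty$ and $x$ is large, Cauchy's estimate on the circle about $x$ of radius $\min\{cx,n/x\}$ gives
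$$|x^ng^{(n)}(x)|\le C^n(n!+x^{2n})\,\e^{-Mx^{2/s}/2}\le C_2^n(n!)^sx^{-k}.$$
If $s=\infty$, then $|x^2g''|\le C|x|^{-k}$ for large $M$. Thus $f$ satisfies (G$_s$), and \eqref{eq:gevrey} holds for all $x\ne0$.

\emph{The lower bound.} Suppose that $\Sigma(\gamma)\le\Lambda:=c'\Lambda_s$ along a sequence $\gamma\to\infty$. Let $x_0$ be a maximum point of a corresponding eigenfunction. If $c'$ is small, \eqref{eq:rate} excludes $|x_0|\ge1$. If $N_0\Lambda^{-1/2}\le|x_0|\le1$, then \eqref{eq:local} gives $\gamma|x_0|^{\kappa-1+1/s}\le C\Lambda^{(3-1/s)/2}$, with $1/\infty=0$. The left side is monotone in $|x_0|$, so
$$\gamma\le C\max\{\Lambda^{(3-1/s)/2},\Lambda^{(\kappa+2)/2}\}.$$
If $|x_0|\le N_0\Lambda^{-1/2}$, the same bound follows from Lemma \ref{lem:compact}(2) at the scale $\Lambda^{-1/2}$, where $\beta_n=\im\gamma\Lambda^{-(\kappa+2)/2}$. Both exponents are less than $(k+4-2/s)/2$, so the bound fails for large $\gamma$. Hence $\Sigma\ge c'\Lambda_s$.

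\emph{The upper bound.} Let $A$ be an absolute constant, chosen in Lemma \ref{lem:wkb}. For large $\gamma$ choose $X\ge1$ so that
$$\frac1h:=\frac{X^3}{\gamma|f_0'(X)|}=AMw(X^2),\qquad\text{and put}\quad\ell=\frac1{hX},\quad\epsilon=\e^{-Mw(X^2)}=\e^{-1/(Ah)} .$$
Then $X^2\asymp\Lambda_s$, $h\to0$ and $\ell/X\to0$. For large $\gamma$ we also have $X\le\gamma$ and $\epsilon\le\gamma^{-M/(k+4)}$. Below, the exponent in $\gamma^C$ never depends on $M$. By taking $M$ large we can therefore absorb $\gamma^C$ into any fixed positive power of $\epsilon$. Put
$$\lambda_0=\im\gamma f_0(X),\qquad\lambda_1=\lambda_0+2X^2,\qquad D=\{\lambda:|\lambda-\lambda_0|<4X^2\}.$$
We show that $L_\gamma$ has an eigenvalue in $D$, so that $\Sigma(\gamma)\le4X^2\le C\Lambda_s$.

We switch off the oscillation near $X$ by setting
$$G(x)=\chi\Bigl(\frac{20(|x|-X)}X\Bigr)g(x),\qquad V_t=V-\im\gamma(1-t)G,\qquad0\le t\le1 .$$
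Thus $V_1=V$, while $V_0=x^2+\im\gamma f_0$ for $|x-X|\le X/20$. Concavity of $w$ gives $|G|\le\epsilon^{4/5}$. Since $f'\le\frac12f_0'<0$ for $x>0$,
\begin{equation}\label{eq:sign}
\sgn(X-x)\Im(V_t(x)-\lambda_0)\ge chX^3\min\{|x-X|,X\}-2\gamma\epsilon^{4/5},\qquad x\ge0 .
\end{equation}
We need a WKB state of the kind constructed by Davies \cite{D}, whose square resonates with $\cos(x^2)$.

\begin{lem}\label{lem:wkb}
For a suitable absolute constant $A$ and large $\gamma$, there is a smooth $\phi$, supported in $|x-X|\le\ell$, with $\phi(X)=1$ and
$$\norm\phi\le\epsilon^{-1/20},\qquad\norm{(-\partial_x^2+V_0-\lambda_1)\phi}\le\epsilon^{7/4},\qquad\gamma\Bigl|\int G\phi^2\di x\Bigr|\ge\epsilon^{9/8}.$$
\end{lem}

\begin{proof}
With $x=X+\ell y$, the equation $v''=(V_0-\lambda_1)v$ becomes $h^2\partial_y^2v=Q_hv$. Here $Q_h$ is holomorphic and tends to $-1-\im y$ uniformly on the complex disc $|y|\le\frac12$. Apply the Liouville--Green theorem with $Q_h^{1/2}\approx\im\sqrt{1+\im y}$, base point $\im/4$ and straight paths. On a disc $|y|\le4r$, with $r$ small and absolute, we obtain a solution $v=\e^{S_h/h}$ with $S_h(0)=0$ and, uniformly,
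$$S_h(y)\to S(y)=\int_0^y\im\sqrt{1+\im y'}\di y'=\im y-\tfrac14y^2+O(y^3).$$
Take $r$ so small that $\Re S\le-y^2/8$ on $[-2r,2r]$. Let $A=18/r^2$ and $\phi=\chi(y/r)v$. Then $|\phi|\le\e^{o(1/h)}=\epsilon^{-o(1)}$. The error is supported in $r\le|y|\le2r$, where it is at most $\gamma^C\e^{-r^2/(9h)}=\gamma^C\epsilon^2$. This gives the first two bounds. Next,
$$\int G\phi^2\di x=\frac{\epsilon\ell}2\sum_\pm\e^{\pm\im X^2}\int\chi(y/r)^2\,\e^{\Phi_h^\pm(y)/h}\di y,$$
where
$$\Phi_h^\pm=2S_h\pm\im h(x^2-X^2)-hM\bigl(w(x^2)-w(X^2)\bigr)\longrightarrow2S\pm2\im y$$
uniformly on the complex disc. The range $r\le|y|\le2r$ contributes $O(\e^{-c/h})$ to each integral. For the upper sign the limiting phase is $4\im y+O(y^2)$. Pushing $[-r,r]$ slightly into the upper half plane shows that this integral is $O(\e^{-c/h})$. For the lower sign the limiting phase is $-y^2/2+O(y^3)$. So $\Phi_h^-$ has a nondegenerate critical point $y_h\to0$, with $\Phi_h^-(y_h)\to0$. Translating the segment to pass through $y_h$, we find that this integral is $(1+o(1))\sqrt{2\pi h}\,\e^{\Phi_h^-(y_h)/h}$, of modulus $\epsilon^{o(1)}$. Since $\gamma\ell\ge1$, the third bound follows.
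\end{proof}

For $\lambda\in D$ let $u_\pm$ be the solutions of $u''=(V_t-\lambda)u$ on $[0,\infty)$ with
$$u_-(0)=0,\quad u_-'(0)=1,\qquad u_+\in L^2,\quad u_+(3X)=1 .$$
On $[3X,\infty)$ we have $\Re(V_t-\lambda)\ge x^2/2$. So $u_+$ exists, is unique, and is holomorphic in $\lambda$. On that half line it does not depend on $t$. The Wronskian
$$W_t(\lambda)=u_-'u_+-u_-u_+'=u_+(0)$$
vanishes exactly when $\lambda$ is an eigenvalue of $-\partial_x^2+V_t$ with an odd eigenfunction. Suppose, for a contradiction, that $W_1$ has no zero in $D$ for a sequence $\gamma\to\infty$.

\emph{Step 1: $W_0$ has no zero in $D$.} Otherwise let $x_0>0$ be a maximum point of the eigenfunction. Lemma \ref{lem:decay} with $N=2X$, together with \eqref{eq:sign}, gives $|x_0-X|\le C\ell=o(X)$. For $|x-x_0|\le x_0/40$ the potential is $x^2+\im\gamma f_0$. So Lemma \ref{lem:local} applies with $\Lambda=4X^2$ and any fixed index $s'\in(1,s)$. It gives $w_{s'}(X^2)\le C/h=CAMw_s(X^2)$, which is false for large $X$.

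\emph{Step 2: variation in $t$.} For $J=(0,\infty)$, $(0,X)$, $(X,\infty)$, let $W_t^J$ denote $u_+(0)$, $u_-(X)$, $u_+(X)$ respectively. Suppose that the Dirichlet form
$$Q_t(v)=\int_J|v'|^2+(V_t-\lambda)|v|^2$$
satisfies $|Q_t(v)|\ge ch\norm v_{\cH_1}^2$ for all $t$. Then $W_t^J\ne0$, and by the Lax--Milgram lemma the Dirichlet Green function obeys $|\mathcal G_t^J(x,x)|\le C/h$. Differentiating the equation in $t$ and using Green's formula gives $\partial_t\log W_t^J=\im\gamma\int_JG(x)\mathcal G_t^J(x,x)\di x$. Hence
\begin{equation}\label{eq:ratio}
|\log(W_1^J/W_0^J)|\le\gamma^C\epsilon^{4/5}.
\end{equation}

The bound on $Q_t$ is clear if $J=(0,\infty)$ and $\Re\lambda\le0$. It also holds for the other two intervals at $\lambda=\lambda_1$. Indeed, let $J'=J\cap\{|x-X|\ge1/(2X)\}$. As $v(X)=0$, we have $\int_{J\setminus J'}|v|^2\le\norm{v'}^2/(8X^2)$. With \eqref{eq:sign} this gives
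$$\Re Q_t(v)\ge\tfrac34\norm v_{\cH_1}^2-2X^2\int_{J'}|v|^2,\qquad|\Im Q_t(v)|\ge chX^2\int_{J'}|v|^2-2\gamma\epsilon^{4/5}\norm v^2 .$$
Since $\norm v\le\norm v_{\cH_1}$, we get $\Re Q_t+Ch^{-1}|\Im Q_t|\ge\frac12\norm v_{\cH_1}^2$, as required.

\emph{Step 3: $W_1(\lambda_1)/W_0(\lambda_1)\to1$.} On any half line where $\Re(V_t-\lambda)\ge0$, the function $|u_+|^2$ is convex and integrable, hence nonincreasing. Thus $|W_t|\ge1$ when $\Re\lambda\le0$. Also $|u_+|\le1$ on $[3X,\infty)$ for all $\lambda\in D$, so the equation gives $|u_+'(3X)|\le\gamma^C$. By Gronwall's inequality, $\log|W_t|\le\gamma^C$ on $D$.

Let $H=\log(W_1/W_0)$ be the holomorphic branch on $D$ which satisfies \eqref{eq:ratio} for $\Re\lambda\le0$. Harnack's inequality for $\gamma^C-\log|W_0|$ gives $\Re H\le\gamma^C$ on $|\lambda-\lambda_0|\le\frac72X^2$. The Borel--Carath\'eodory inequality then gives $|H|\le\gamma^C$ on $|\lambda-\lambda_0|\le3X^2$. On the vertical diameter of this disc we have \eqref{eq:ratio}. The two-constants theorem in the right half disc yields $|H(\lambda_1)|\le\gamma^C\epsilon^\alpha$, with an absolute $\alpha>0$. For large $M$ this tends to $0$.

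\emph{Step 4: the contradiction.} Let $\lambda=\lambda_1$. Let $\psi_t$ equal $u_-/u_-(X)$ on $(0,X)$ and $u_+/u_+(X)$ on $(X,\infty)$. Then
$$W_t=u_-(X)\,u_+(X)\,\Delta_t,\qquad\Delta_t=\psi_t'(X-)-\psi_t'(X+).$$
By Steps 2 and 3, $\Delta_1/\Delta_0\to1$.

Now let $r_t=(-\partial_x^2+V_t-\lambda_1)\phi=r_0+\im t\gamma G\phi$. The function $\phi-\psi_t$ solves the Dirichlet problems on $(0,X)$ and $(X,\infty)$ with right side $r_t$. So $\norm{\phi-\psi_t}\le Ch^{-1}\norm{r_t}$ by Step 2. Green's formula gives
$$\Delta_t=\int r_t\psi_t=\int r_t\phi+O\bigl(h^{-1}\norm{r_t}^2\bigr).$$
By Lemma \ref{lem:wkb}, $\norm{r_1}\le2\gamma\epsilon^{3/4}$, and hence
$$|\Delta_0|\le\epsilon^{3/2},\qquad|\Delta_1|\ge\epsilon^{9/8}-\gamma^C\epsilon^{3/2}.$$
Thus $|\Delta_1/\Delta_0|\to\infty$. This contradiction shows that $L_\gamma$ has an eigenvalue in $D$ for all large $\gamma$, and Theorem \ref{thm:example} follows. \qed

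\end{document}
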